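\documentclass[preprint,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ar}{\mathcal A}
\newcommand{\uu}{\mathrm u}
\newcommand{\tot}{\mathrm{tot}}

\begin{document}
\title{Reduced fidelity susceptibility in conformal field theory:\\ Holographic complexity plus an area term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced fidelity susceptibility (RFS) of a ball under a marginal deformation has been conjectured to be proportional to holographic complexity (HC), the volume enclosed by the Ryu--Takayanagi surface. We compute this RFS exactly, at finite cutoff, in the vacuum of any unitary conformal field theory with a marginal scalar operator, in any spatial dimension $d$. It is a sum of two parts. One has the universal term of the enclosed volume. The other has the universal term of the Ryu--Takayanagi area, with an explicit positive coefficient. The RFS/HC duality therefore holds for the logarithmic term when $d$ is even, and fails by a universal logarithm for every odd $d$, including $d=1$. For $d=1$ we extend the result to any number of intervals and correct the identities previously inferred from the duality. We confirm the logarithm independently in the harmonic chain, where we also obtain the asymptotic block fidelity between two arbitrary Luttinger parameters.
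\end{abstract}
\maketitle

\section{Introduction}

The Ryu--Takayanagi (RT) formula \cite{RT} gives areas in AdS a meaning in quantum information theory, and much effort has gone into doing the same for volumes. Susskind related volumes to computational complexity \cite{susskind}. Miyaji et al.\ \cite{MNSTW} related them to the fidelity susceptibility, which measures how fast a state of a conformal field theory (CFT) changes with a marginal coupling. For a subregion $A$, Alishahiha \cite{Alish} introduced the holographic complexity (HC)
\be
\mathcal C_A=\frac{V}{8\pi R\,G_N},
\ee
with $V$ the volume between $A$ and its RT surface and $R$ the AdS radius. He suggested a link to the reduced fidelity susceptibility (RFS) $\chi_A$. Gan and Shu \cite{GS} formulated this link as a duality $\chi_A\propto\mathcal C_A$, reported a verification in $1+1$ dimensions, and used the Gauss--Bonnet theorem to deduce three identities for the RFS. The relation remains in use, see e.g.\ \cite{nakajima}.

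Later work has clarified several neighbouring questions. The Gauss--Bonnet argument for $V$ was extended to arbitrary sets of intervals in \cite{Abt}. The susceptibility of the whole sphere was computed by Bak and Trivella \cite{BT}. Moosa and Shehzad \cite{MS} found, again for pure states, that power divergences of susceptibility and volume disagree under the standard identification of cutoffs. Information metrics of subregions have been studied for excited states of a fixed CFT \cite{BES,STU,GHKK}. In particular, Gerbershagen et al.\ \cite{GHKK} found no exact agreement with the volume for conformal transformations of the vacuum. To our knowledge, the quantity in the conjecture itself, the Uhlmann fidelity of a subregion under a change of coupling, has not been evaluated in a general CFT. The calculation in \cite{GS} uses a Euclidean integral designed for overlaps of pure states, and it treats the length of $\mathbb H^1$, which grows logarithmically with the interval, as a fixed number.

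Here we evaluate this quantity exactly for balls. Let $\chi_\tot$ be the susceptibility of the whole system, and split
\be\label{split}
\chi_A=Q_A+I_A,\qquad Q_A=\tfrac12(\chi_\tot+\chi_A-\chi_{A^c}),\qquad I_A=\tfrac12(\chi_A+\chi_{A^c}-\chi_\tot).
\ee
We show that \textit{in every dimension the universal term of $Q_A$ is that of the volume $V$, and the universal term of $I_A$ is that of the area of the RT surface}, with coefficients that we determine. The conjecture misses the second part. When the spatial dimension $d$ is odd, this part supplies the only logarithm in $\chi_A$, so the conjecture is false. When $d$ is even, the logarithm comes from the volume and the conjecture predicts it correctly.

Section \ref{overview} collects the holographic formulas and defines the RFS. Section \ref{field} derives the exact formula. Section \ref{holo} compares it with the bulk and treats several intervals. Section \ref{lattice} gives an independent lattice calculation, valid for finite changes of the coupling. The corrected identities appear in section \ref{prop}, and section \ref{concl} concludes.

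\section{Holographic complexity and reduced fidelity: an overview}\label{overview}

\subsection{Volume and area}
Set $R=1$ and let $\Omega_d$ be the area of the unit sphere $S^d$. For a ball of radius $l$ and bulk cutoff $\delta$, the enclosed volume and the RT area in AdS$_{d+2}$ are \cite{RT,Alish}
\be\label{VA}
V=\frac{\Omega_{d-1}}d\int_{\delta/l}^1\frac{(1-z^2)^{d/2}}{z^{d+1}}\,dz,\qquad
\Ar=\Omega_{d-1}\int_{\delta/l}^1\frac{(1-z^2)^{d/2-1}}{z^{d}}\,dz .
\ee
We say that a function $X$ of a cutoff $\delta$ is of \emph{type $p$}, with \emph{universal term} $X^\uu$, if as $\delta\to0$
\be
X=\sum_{0\le2j<p}x_j\,\delta^{2j-p}+
\begin{cases}X^\uu+o(1),&p\text{ odd},\\ X^\uu\ln(1/\delta)+O(1),&p\text{ even}.\end{cases}
\ee
Both notions are unchanged by an odd analytic reparametrization of the cutoff. The volume is of type $d$ and the area is of type $d-1$.

For integrals such as \eqref{VA}, let $\hat X(d)$ be the analytic continuation in $d$ of the integral with $\delta=0$. Integrating the series at $z=0$ term by term shows that $X^\uu=\hat X$ for odd type and $X^\uu=-\operatorname{Res}\hat X$ for even type. Euler's beta integral gives
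\be\label{hats}
\hat V(d)=-\frac{\Omega_{d+1}}{4\sin(\pi d/2)},\qquad
\hat\Ar(d)=\frac{\Omega_d}{2\cos(\pi d/2)},\qquad \hat\Ar(d+1)=2\hat V(d).
\ee
Thus for even $d$ the volume has a logarithm, with coefficient $(-1)^{d/2}\Omega_{d+1}/2\pi$. For odd $d$ it has none, while the area has one, with coefficient $(-1)^{(d-1)/2}\Omega_d/\pi$.

For $d=1$, an arc of length $2\theta$ on the unit circle has
\be\label{VA1}
V=\frac{2\theta}\delta-\pi+o(1),\qquad \Ar=2\ln\frac{2\sin\theta}\delta+o(1).
\ee
A union of $k$ separated arcs has $V=|A|/\delta+O(1)$ and $\Ar=2k\ln(1/\delta)+O(1)$ \cite{RT,Abt}.

\subsection{The regulated state and its RFS}
Consider a unitary CFT on $\mathbb R\times S^d$ with unit radius, Hamiltonian $H$ and vacuum $|0\rangle$. We assume the usual conformally covariant local algebras $\mathcal M_A$, but no large-$N$ limit. Let $O$ be a Hermitian scalar primary of dimension $d+1$, normalized in flat space by $\langle O(x)O(0)\rangle=C/|x|^{2d+2}$. The constant $C>0$ is the Zamolodchikov metric.

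We add $\lambda\int O$ to the Euclidean action and use the regulator of \cite{MNSTW}, in which the deformation is switched off within a Euclidean time $\epsilon$ of the slice $\tau=0$. The state is then $\psi_\lambda=|0\rangle+\lambda\xi+o(\lambda)$, with $\xi$ equal to
\be\label{xi}
\xi_\epsilon=-\int_{-\infty}^{-\epsilon}d\tau\int_{S^d}d\hat x\;O(\tau,\hat x)|0\rangle .
\ee
To test universality we also allow the deformation to be switched off with an arbitrary step profile,
\be\label{general}
\xi=\sum_ic_i\,\xi_{s_i\epsilon},\qquad \sum_ic_i=1,
\ee
with finitely many fixed $c_i\in\mathbb R$ and $s_i>0$.

The reduced fidelity is $F_A=\operatorname{Tr}\sqrt{\sqrt{\rho_A(0)}\rho_A(\lambda)\sqrt{\rho_A(0)}}$. In the continuum it is given by the formula of Uhlmann and Alberti \cite{Uhlmann},
\be\label{uhl}
2-2F_A=\inf_{U}\big\|\psi_\lambda-U|0\rangle\big\|^2,
\ee
where $U$ runs over the unitaries commuting with $\mathcal M_A$. The RFS is defined by $F_A=1-\frac12\chi_A\lambda^2+o(\lambda^2)$. In particular $\chi_\tot=\|\xi\|^2$.

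Let $\mathcal H_A$ be the closure of the real subspace $\{h|0\rangle:h=h^\dagger\in\mathcal M_A\}$. Let $E_A$ be the projection onto it, orthogonal with respect to $\re\langle\cdot|\cdot\rangle$. We will use
\be\label{proj}
\chi_A=\|E_A\xi\|^2,\qquad E_A=(1+J\Delta^{1/2})(1+\Delta)^{-1},
\ee
where $\Delta$ and $J$ are the modular operator and conjugation of $\mathcal M_A$ in the vacuum. This general formula is given by Fr\"ob and Much \cite{FM}. We include a short proof for our setting.

By Tomita--Takesaki theory, $\mathcal H_A^\perp$ is the closure of the vectors $ih'|0\rangle$ with $h'$ Hermitian and commuting with $\mathcal M_A$. Taking $U=e^{i\lambda h'}$ in \eqref{uhl} and minimizing over $h'$ gives $\limsup(2-2F_A)/\lambda^2\le\|E_A\xi\|^2$. Conversely, for Hermitian $h\in\mathcal M_A$ and any $U$, the Cauchy--Schwarz inequality gives
\[
\big|\langle\psi_\lambda|h|\psi_\lambda\rangle-\langle0|h|0\rangle\big|\le\big\|U^\dagger\psi_\lambda-|0\rangle\big\|\,\big(\|h\psi_\lambda\|+\|h|0\rangle\|\big).
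\]
Dividing by $|\lambda|$, letting $\lambda\to0$ and optimizing over $h$ gives the matching lower bound. Finally, the operator written in \eqref{proj} has its range in the $+1$ eigenspace of $J\Delta^{1/2}$, which is $\mathcal H_A$. Its complement $(1-J\Delta^{-1/2})\Delta(1+\Delta)^{-1}$ has its range in the $-1$ eigenspace of $J\Delta^{-1/2}$, which is $\mathcal H_A^\perp$. It is therefore the projection $E_A$.

When $A$ is a spherical cap, $\Delta=e^{-2\pi B}$, where $B$ generates the conformal boost preserving the causal diamond of $A$ \cite{HL,CHM}. The complementary cap has modular data $\Delta^{-1}$ and $J$. Hence the two parts in \eqref{split} are
\be\label{QI}
Q_A=\Big\langle\xi\Big|\frac1{1+e^{-2\pi B}}\Big|\xi\Big\rangle,\qquad
I_A=\re\Big\langle J\xi\Big|\frac1{2\cosh\pi B}\Big|\xi\Big\rangle .
\ee

\section{Field theoretical calculation of the RFS}\label{field}

\subsection*{Result 1: the exact formula}
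\textit{Define}
\be\label{Phi}
N_d=\frac{C\,\Omega_d}{2^{d+1}(d+1)},\qquad
\Phi(a,b)=\frac{N_d\Omega_d}{2^d\pi}\int_0^\infty\frac{y\arctan(y/b)\,dy}{\big[(y^2+a^2)(y^2+a^2+1)\big]^{1+d/2}} .
\ee
\textit{For a cap of polar angle $\theta\le\pi/2$, any $d\ge1$ and any $\epsilon>0$ in \eqref{xi}, the RFS is $\chi_A=Q_A+I_A$ with}
\be\label{exact}
Q_A=\Phi(a,\,a\cos\theta),\qquad I_A=\Phi\big(a,\sqrt{1+a^2}\big),\qquad a=\frac{\sinh\epsilon}{\sin\theta}.
\ee

Larger caps follow from $Q_A=\chi_\tot-Q_{A^c}$ and $I_A=I_{A^c}$. A ball of radius $l$ in flat space is the limit of a large sphere, in which $a\to\epsilon/l$ and $\cos\theta\to1$.

The proof rests on one observation. The vector $\xi_\epsilon$ is the integral of a marginal operator over a round Euclidean ball, and $\Delta$ and $J$ only move that ball. We keep two cutoffs $\epsilon_1,\epsilon_2$ throughout, as needed for \eqref{general}.

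\emph{Step 1: ball states.} Represent a Euclidean point by the null vector $X=(\cosh\tau,\sinh\tau,\hat x)$, with $X\cdot Y=-X_0Y_0+X_1Y_1+\vec X\cdot\vec Y$. A unit spacelike vector $w$ defines the ball $X\cdot w<0$. For a ball whose closure lies in $\tau<0$, let $|w\rangle=-\int_{X\cdot w<0}O\,|0\rangle$. Then
\be
\xi_\epsilon=|w_\epsilon\rangle,\qquad w_\epsilon=-\sinh\epsilon\;e_0+\cosh\epsilon\;e_1 .
\ee
Because $O$ is marginal, the product of $O$ with the volume element is conformally invariant. A Euclidean conformal flow that keeps the ball inside $\tau<0$ therefore acts on $|w\rangle$ just by transforming $w$.

The overlap $\langle w'|w\rangle$ is the integral of $\langle OO\rangle$ over the ball $w$ and the time reflection of the ball $w'$. Two disjoint balls can be made concentric by a conformal map. So the overlap is a function $W$ of their single invariant,
\be\label{overlap}
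\langle w'|w\rangle=W([w',w]),\qquad [w',w]=\bar w_0'w_0+\bar w_1'w_1-\vec{\bar w}{}'\cdot\vec w .
\ee
The complex conjugation is included for later use.

To find $W$, note that $[w_{\epsilon_1},w_{\epsilon_2}]=\cosh\varrho$ with $\varrho=\epsilon_1+\epsilon_2$. On the cylinder the two-point function is $C(2\cosh u-2\cos\vartheta)^{-d-1}$, where $u$ and $\vartheta$ are the separations in time and angle. Differentiating the standard integral $\int_{S^d}(\cosh u-\cos\vartheta)^{-d}=\Omega_d\sinh^{-d}u$ gives its angular integral. One integration by parts then yields
\be\label{W}
W(\cosh\varrho)=\frac{C\Omega_d^2}{2^{d+1}}\int_\varrho^\infty\frac{(u-\varrho)\cosh u}{\sinh^{d+2}u}\,du
=N_d\Omega_d\int_\varrho^\infty\frac{du}{\sinh^{d+1}u}.
\ee
In particular, $\chi_\tot=W(\cosh2\epsilon)$ is $N_d$ times the volume of a time slice of global AdS cut off at radius $1/\sinh2\epsilon$. This is the form found in \cite{BT}, and it identifies $N_d$ as the constant of the duality for the whole system.\footnote{$W$ is proportional to the propagator of a massless scalar in AdS$_{d+2}$. The states $|w\rangle$ are closely related to the regulated bulk local states of \cite{local}.} Substituting $t=\sinh(u/2)$, we also have
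\be\label{g}
g(r)\equiv W(1+2r^2)=\frac{N_d\Omega_d}{2^d}\int_r^\infty\frac{dt}{t^{d+1}(1+t^2)^{1+d/2}} .
\ee

\emph{Step 2: the modular action.} Let $\hat e$ be the centre of the cap, and set
\be
m=(\cot\theta,\,0,\,\hat e/\sin\theta),\qquad f=(1/\sin\theta,\,0,\,\hat e\cot\theta).
\ee
These satisfy $m^2=1$, $f^2=-1$ and $m\cdot f=0$. The cap is $\{X_1=0,\ X\cdot m>0\}$. Define the angle $\psi$ around its boundary by $X\cdot m=\rho\cos\psi$ and $X_1=-\rho\sin\psi$, so that $\tau<0$ corresponds to $0<\psi<\pi$.

The operator $e^{-\varphi B}$ moves an insertion from $\psi$ to $\psi+\varphi$, and so takes $e_1$ to $\cos\varphi\,e_1+\sin\varphi\,m$. For $O$ inserted in $A$ we have $JO|0\rangle=e^{-\pi B}O|0\rangle$. Together with $JBJ=-B$, this shows that $J$ moves an insertion from $\psi$ to $\pi-\psi$. That is, $J$ reflects $m$.

Define $\alpha_i$ and $|\varphi_i|<\pi/2$ by
\be
\sinh\alpha_i=\frac{\sinh\epsilon_i}{\sin\theta},\qquad\tan\varphi_i=\tanh\epsilon_i\,\cot\theta .
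\ee
Since $e_0=f/\sin\theta-m\cot\theta$, we have $w_{\epsilon_i}=-\sinh\alpha_i\,f+\cosh\alpha_i(\cos\varphi_i\,e_1+\sin\varphi_i\,m)$. Therefore
\be\label{eta}
\xi_{\epsilon_i}=e^{-\varphi_iB}\eta_i,\qquad \eta_i=\big|{-\sinh\alpha_i}\,f+\cosh\alpha_i\,e_1\big\rangle,\qquad J\eta_i=\eta_i .
\ee
The ball stays in $\tau<0$ during this rotation, because its component $w_1$ remains at least $\cosh\epsilon_i>1$.

Let $\mu$ be the spectral measure of $B$ between $\eta_1$ and $\eta_2$. Equation \eqref{overlap} gives $\langle\eta_1|e^{-\varphi B}|\eta_2\rangle$ for small real $\varphi$. Continuing to $\varphi=-is$, we get
\be\label{mu}
\int d\mu(\omega)\,e^{i\omega s}=W(\sinh\alpha_1\sinh\alpha_2+\cosh\alpha_1\cosh\alpha_2\cosh s).
\ee
The argument of $W$ exceeds $1$ for all real $s$, so the continuation meets no singularity. The right side is real and even in $s$, so $\mu$ is real and even. The bilinear forms associated with \eqref{QI} are thus
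\be\label{bil}
Q_{12}=\int d\mu\,\frac{\cosh(\pi-\varphi_1-\varphi_2)\omega}{2\cosh\pi\omega},\qquad
I_{12}=\int d\mu\,\frac{\cosh(\varphi_1-\varphi_2)\omega}{2\cosh\pi\omega}.
\ee

\emph{Step 3: the integrals.} For $|\sigma|<\pi$,
\be\label{FT}
\frac{\cosh\sigma\omega}{\cosh\pi\omega}=\frac1\pi\int_{-\infty}^\infty ds\;e^{i\omega s}\,\frac{\cos(\sigma/2)\cosh(s/2)}{\cosh s+\cos\sigma}.
\ee
Put $\nu=\sqrt{\cosh\alpha_1\cosh\alpha_2}$ and $y=\nu\sinh(s/2)$. The weight in \eqref{FT} becomes the Poisson kernel $b\,dy/\pi(b^2+y^2)$ with $b=\nu\cos(\sigma/2)$. The argument of $W$ in \eqref{mu} becomes $1+2(a^2+y^2)$, with $a$ given below. Each integral in \eqref{bil} is then of the form
\be\label{poisson}
\frac1\pi\int_0^\infty\frac{b\,dy}{b^2+y^2}\;g\big(\sqrt{a^2+y^2}\big)=\Phi(a,b),
\ee
where the equality is an integration by parts using \eqref{g}. Explicitly, $Q_{12}=\Phi(a,b_Q)$ and $I_{12}=\Phi(a,b_I)$ with
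\be\label{abb}
a=\sinh\frac{\alpha_1+\alpha_2}2,\qquad b_Q=\nu\sin\frac{\varphi_1+\varphi_2}2,\qquad b_I=\nu\cos\frac{\varphi_1-\varphi_2}2 .
\ee
For $\theta=\pi/2$ we have $b_Q=0$, and \eqref{bil} gives $Q_{12}=g(a)/2=\Phi(a,0^+)$ directly. Setting $\epsilon_1=\epsilon_2$ in \eqref{abb} proves \eqref{exact}.

\section{Comparison with the holographic calculation}\label{holo}

\subsection*{Result 2: volume plus area}
\textit{For every $d\ge1$, every cap or flat ball, and every regulator \eqref{general}, $Q_A$ is of type $d$ and $I_A$ is of type $d-1$. Their universal terms are}
\be\label{main}
Q_A^\uu=N_d\,V^\uu,\qquad I_A^\uu=N_d\,\kappa_d\,\Ar^\uu,
\ee
\textit{where}
\be\label{kappa}
\kappa_d=\frac{2^{d-1}}{d!}\int_0^\infty\left|\frac{\Gamma\big(\frac{d+1+i\omega}2\big)}{\Gamma\big(1+\frac{i\omega}2\big)}\right|^2\frac{d\omega}{\cosh\pi\omega}>0 .
\ee
The first values are $\kappa_1=\frac12$, $\kappa_2=\frac12\ln2+\frac1{16}$ and $\kappa_3=\frac{17}{48}$.

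Since $\sum_{ij}c_ic_j=1$, it suffices to prove the claim for $Q_{12}$ and $I_{12}$ with $\epsilon_i=s_i\epsilon$. Take $\theta\le\pi/2$ first. By \eqref{abb}, $a$ and $b_Q$ are odd analytic functions of $\epsilon$, and $b_I=1+O(\epsilon^2)$ is even and analytic. The same holds in the flat limit.

\emph{The volume part.} With $z=\tanh u$, the last expression in \eqref{W} becomes $N_d$ times the area integral \eqref{VA}, with $d$ replaced by $d+1$. By \eqref{hats}, $g(r)$ is therefore of type $d$ with $g^\uu=2N_dV^\uu$. From \eqref{g},
\be\label{gexp}
g(r)=\sum_{0\le2j<d}g_jr^{2j-d}+g_{\log}\ln(1/r)+g_*+e(r),
\ee
where $g_{\log}=0$ for odd $d$, and $|e(r)|\le\text{const}\cdot r^{1/2}$ for all $r>0$.

Insert \eqref{gexp} in \eqref{poisson} and rescale $y$ by $a$. The power $r^{2j-d}$ gives $a^{2j-d}$ times an analytic function of $b_Q/a$, which is simply $\frac12$ if $b_Q=0$. It thus produces only powers of $\epsilon$ with the parity of $d$. The coefficients $g_{\log}$ and $g_*$ are multiplied by the total weight $\frac12$ of the kernel, and the logarithm also contributes a bounded term. The remainder contributes $O(\epsilon^{1/2})$. Hence $Q_{12}$ is of type $d$, with universal term $g^\uu/2=N_dV^\uu$. Since $\chi_\tot^\uu=2N_dV^\uu$, the same is true for $\theta>\pi/2$.

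\emph{The area part.} Split the integral \eqref{Phi} at $y_0=\frac12$. The part $y>y_0$ is continuous at $\epsilon=0$. For $y<y_0$, expand
\[
\frac{y\arctan(y/b_I)}{(1+a^2+y^2)^{1+d/2}}=\sum_{j\ge1}h_j(\epsilon^2)\,y^{2j}.
\]
The terms with $2j>d+1$ together give a uniformly bounded integrand, so we may set $\epsilon=0$ in them. For the other terms,
\be
\int_0^{y_0}\frac{y^{2j}\,dy}{(a^2+y^2)^{1+d/2}}=
\begin{cases}\text{const}\cdot a^{2j-d-1}+\dfrac{y_0^{2j-d-1}}{2j-d-1}+o(1),&2j<d+1,\\[2mm]
\ln(1/a)+O(1),&2j=d+1.\end{cases}
\ee
So $I_{12}$ is of type $d-1$. Moreover, its universal term follows by the rule of section \ref{overview} from $\hat I(d)$, the continuation of $\Phi(0,1)$ in $d$.

We evaluate $\hat I$ for $0<d<1$, where it converges. Euler's beta integral and the reflection formula give
\be
\int_0^\infty\frac{\sin\omega u}{\sinh^{d+1}u}\,du=\frac{2^{d-1}\,\big|\Gamma\big(\frac{d+1+i\omega}2\big)\big|^2\sinh\frac{\pi\omega}2}{\Gamma(d+1)\cos\frac{\pi d}2}.
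\ee
By \eqref{W}, the Fourier transform $\widetilde W(\omega)$ of $W(\cosh s)$ is $2N_d\Omega_d/\omega$ times this integral. Using \eqref{FT} at $\sigma=0$ and $|\Gamma(1+\frac{i\omega}2)|^2=\frac{\pi\omega}2/\sinh\frac{\pi\omega}2$, we find
\be
\hat I(d)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{\widetilde W(\omega)}{2\cosh\pi\omega}
=\frac{N_d\,\kappa_d\,\Omega_d}{2\cos(\pi d/2)}=N_d\,\kappa_d\,\hat\Ar(d).
\ee
The factor $N_d\kappa_d$ extends analytically to $\re d>0$. Taking values at even $d$ and residues at odd $d$ completes the proof of \eqref{main}.

Adding the two parts, the RFS of a flat ball is a polynomial in $l/\epsilon$, plus a bounded term, plus
\be\label{logs}
\ln\frac l\epsilon\times
\begin{cases}(-1)^{d/2}\,N_d\,\Omega_{d+1}/2\pi,&d\text{ even},\\[1mm]
(-1)^{(d-1)/2}\,N_d\,\kappa_d\,\Omega_d/\pi,&d\text{ odd}.\end{cases}
\ee
For even $d$ this is the logarithm of $N_dV$, with the same $N_d$ as for the whole system. For odd $d$ it is nonzero, whereas $V$ is a polynomial in $l$ up to terms that vanish at large $l$. So for odd $d$, \emph{no normalization and no $l$-independent relation between the cutoffs makes the RFS agree with the HC, even up to a bounded error}.

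\subsection*{Result 3: one spatial dimension}
\textit{Let $d=1$, so that $N_1=\pi C/4$, and use the regulator \eqref{xi}. For an arc of length $2\theta$,}
\be\label{d1}
Q_A=N_1\Big(\frac\theta\epsilon-\pi\Big)+o(1),\qquad
I_A=N_1\Big(\ln\frac{4\sin\theta}\epsilon+1-\pi\Big)+o(1).
\ee
\textit{For a union of $k$ arcs with disjoint closures, and with $\delta=2\epsilon$,}
\be\label{multi}
\chi_A=N_1\Big(\frac{|A|}{2\epsilon}+k\ln\frac1\epsilon\Big)+O(1)=N_1\Big(V+\frac12\Ar\Big)+O(1).
\ee

Comparison with \eqref{VA1} shows that $Q_A=N_1V+o(1)$ for one arc, including the Gauss--Bonnet constant $-\pi$. It also shows that $I_A$ has the full $\theta$ dependence of $\frac12N_1\Ar$.

\emph{One arc.} Here
\[
g(r)=\pi N_1\Big[\frac{1+2r^2}{r\sqrt{1+r^2}}-2\Big].
\]
For $Q_A$ we may replace the bracket by $1/r-2$, as in the proof of Result 2. Then \eqref{poisson} gives
\[
N_1\Big[\frac{\arccos(b/a)}{\sqrt{a^2-b^2}}-\pi\Big],
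\]
and $b=a\cos\theta$ yields the first formula. For $I_A$, the cutoff matters only in the factor $1/r$, so
\[
\frac{I_A}{N_1}=\int_0^\infty\frac{dy}{\sqrt{(a^2+y^2)(1+y^2)}}+\int_0^\infty\frac{y\,dy}{(1+y^2)^{3/2}}-\pi+o(1)=\ln\frac4a+1-\pi+o(1).
\]
Both formulas extend to $\theta>\pi/2$, because $\chi_\tot=N_1(\pi/\epsilon-2\pi)+o(1)$. With two cutoffs the same calculation applies with $\epsilon$ replaced by $(\epsilon_1+\epsilon_2)/2$. So a general regulator changes only the coefficient of $\theta/\epsilon$ in $Q_A$ and the additive constant in $I_A$.

\emph{Several arcs.} The modular operator is now unknown, so we bound $\chi_A$ from both sides. Let $A_j$ be the arcs and $G_j$ the gaps between them. We use only that $\mathcal M_A$ contains each $\mathcal M_{A_j}$ and commutes with each $\mathcal M_{G_j}$. Put
\[
\zeta_j=E_{A_j}\xi,\qquad\zeta_j'=E_{G_j}(i\xi).
\]
Then $\zeta_j\in\mathcal H_A$ and $i\zeta'_j\perp\mathcal H_A$. Since $J$ is antilinear, $\|\zeta_j'\|^2=Q_{G_j}-I_{G_j}$. It follows that
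\begin{align}
\chi_A&\ge2\re\Big\langle\xi\Big|\sum_j\zeta_j\Big\rangle-\Big\|\sum_j\zeta_j\Big\|^2
=\sum_j(Q_{A_j}+I_{A_j})-\sum_{i\ne j}\re\langle\zeta_i|\zeta_j\rangle,\\
\chi_A&\le\Big\|i\xi-\sum_j\zeta'_j\Big\|^2
=\chi_\tot-\sum_j(Q_{G_j}-I_{G_j})+\sum_{i\ne j}\re\langle\zeta'_i|\zeta'_j\rangle .
\end{align}
By \eqref{d1}, both bounds equal the right side of \eqref{multi}, provided the cross terms stay bounded as $\epsilon\to0$.

To bound them, we first show that for every unitary $U$ implementing a transformation in the connected Lorentzian conformal group, and all $\alpha,\ell>0$,
\be\label{unif}
\|e^{-\ell H/2}U\xi_\alpha\|^2\le W(\cosh\ell).
\ee
For small Euclidean conformal generators $Y$, Step 1 gives $\langle w_\alpha|e^Y|w_\alpha\rangle=W([w_\alpha,e^Yw_\alpha])$. The vector $\xi_\alpha$ is damped exponentially in energy, so both sides are analytic in $Y$, and the identity extends to small complex $Y$. Take $Y=-\ell\,U^\dagger HU$. Lorentzian transformations preserve the Hermitian form $[\cdot,\cdot]$. If $w$ is the complex image of $w_\alpha$ under the transformation, the left side of \eqref{unif} is therefore $W(Z)$ with
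\[
Z=(|w_0|^2+|w_1|^2)\cosh\ell-2\re(\bar w_0w_1)\sinh\ell-|\vec w|^2 .
\]
The coefficient of $\sinh\ell$ is nonnegative, because $H\ge0$ and $W'<0$. Hence $Z\ge[w,w]\cosh\ell=\cosh2\alpha\,\cosh\ell$. In particular $Z>1$, so the identity continues analytically to all $\ell>0$, and \eqref{unif} follows.

We also need an identity of Buchholz, D'Antoni and Longo \cite{BDL}. Let $\Delta_0$ be the modular operator of a half circle. Let $D_\ell$ implement the M\"obius map of rapidity $\ell>0$ that shrinks this half circle toward its midpoint and fixes the antipodal point. Then
\be\label{BDL}
\Delta_0^{1/4}D_\ell\,\Delta_0^{-1/4}=e^{-\ell H}
\ee
on the domain of the left side. The identity holds in any positive-energy unitary representation of the universal cover of $SL(2,\mathbb R)$. We apply it to the one generated by $H$ and the boost of the half circle.

Now take two arcs $A_1,A_2$, with modular operators $\Delta_j=e^{-2\pi B_j}$. Choose a M\"obius map $U_1$ taking $A_1$ to the half circle and $A_2^c$ to a larger concentric arc. For a suitable $\ell>0$, independent of $\epsilon$, the map $U_2=D_\ell U_1$ takes $A_2^c$ to the half circle. Put $v_j=\Delta_j^{1/4}\zeta_j$. Since $\zeta_1\in\mathcal H_{A_2^c}$ lies in the domain of $\Delta_2^{-1/4}$, equation \eqref{BDL} gives
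\be\label{cross}
\langle\zeta_2|\zeta_1\rangle=\langle v_2|\Delta_2^{-1/4}\Delta_1^{-1/4}|v_1\rangle=\langle U_2v_2|e^{-\ell H}|U_1v_1\rangle .
\ee
Write $\xi=e^{-\varphi_jB_j}\eta_j$ as in \eqref{eta}, now for the arc $A_j$. Then \eqref{proj} gives
\be\label{vj}
v_j=\frac{\cosh\big[(\frac\pi2-\varphi_j)B_j\big]}{\cosh\pi B_j}\,\eta_j=\int ds\,k_j(s)\,e^{isB_j}\eta_j .
\ee
As $\epsilon\to0$ we have $\varphi_j\to0$, so the function of $B_j$ stays in a bounded set of Schwartz functions. The $L^1$ norm of its Fourier transform $k_j$ is therefore bounded. Each vector $e^{isB_j}\eta_j$ has the form $U\xi_\alpha$. Combining \eqref{unif}, \eqref{cross} and \eqref{vj}, we obtain
\[
|\langle\zeta_2|\zeta_1\rangle|\le\|k_1\|_1\|k_2\|_1\,W(\cosh\ell)=O(1).
\]
For the gaps the argument is the same, with $\cosh$ replaced by $i\sinh$ in the numerator of \eqref{vj}. This proves \eqref{multi}.

\section{Lattice calculation: further evidence}\label{lattice}

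We now check the logarithm with a regulator outside the class \eqref{general}, and without using conformal symmetry. Consider the infinite harmonic chain
\be
H_K=\frac12\sum_j\Big(Kp_j^2+\frac1Ku_j^2\Big),\qquad u_j=\phi_{j+1}-\phi_j,\qquad[\phi_i,p_j]=i\delta_{ij}.
\ee
This is a lattice Luttinger liquid with parameter $K$. A block of $L$ cells consists of the observables $p_1,u_1,\dots,p_L,u_L$. The fidelity of the whole system is known \cite{LL}. For a block we find the following.

\subsection*{Result 4: finite changes of the coupling}
\textit{Let $K_1,K_2>0$ and $q=2\sqrt{K_1K_2}/(K_1+K_2)$. As $L\to\infty$, the fidelity between the two ground states reduced to the block is}
\be\label{FL}
F_L=\mathrm{const}\cdot q^{L/2}\,L^{-\gamma(q)}\,(1+o(1)),\qquad
\gamma(q)=\frac1{2\pi^2}\int_q^1\mathbf K\big(\sqrt{1-x^2}\big)\,dx,
\ee
\textit{where $\mathbf K(k)$ is the complete elliptic integral of the first kind with modulus $k$. The RFS with respect to $\lambda=\ln K$ is}
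\be\label{chiL}
\chi_L=\frac L8+\frac1{16\pi}\big[\ln(32L)+\gamma_E+1-\pi\big]+o(1),
\ee
\textit{where $\gamma_E$ is Euler's constant.}

\emph{Reduction to single modes.} The ground state is Gaussian. The Toeplitz matrices $K\langle p_ip_j\rangle$ and $K^{-1}\langle u_iu_j\rangle$ both have symbol $|\sin(k/2)|$, and the symmetrized mixed correlators vanish. On the block, $[u_i,p_j]=iM_{ij}$ with $M$ bidiagonal and invertible, so $M^{-1}u$ and $p$ are canonically conjugate. A linear point transformation diagonalizes both of their covariance matrices, and it can be chosen independently of $K$. The block thus splits into $L$ modes with covariances $\frac12\sigma$, where
\[
\sigma=t_j^{-1}\operatorname{diag}(K,1/K),\qquad 0<t_j\le1,
\]
and the $t_j$ do not depend on $K$.

Two centred one-mode Gaussian states have squared fidelity $2/(\sqrt{D+T}-\sqrt T)$, where $D=\det(\sigma_1+\sigma_2)$ and $T=(\det\sigma_1-1)(\det\sigma_2-1)$ \cite{Scutaru}. Here $D=4/(qt_j)^2$ and $\sqrt T=t_j^{-2}-1$. Therefore
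\be\label{modes}
\ln F_L=\frac L2\ln q+\sum_{j=1}^Lf_q(t_j),\qquad
f_q(t)=\frac12\ln\left[\frac{q(1-t^2)}2+\sqrt{t^2+\frac{q^2(1-t^2)^2}4}\,\right].
\ee
Expanding with $q=1-\lambda^2/8+\dots$ gives $\chi_L=\frac14\sum_j(1+t_j^2)^{-1}$.

\emph{The spectrum.} Order the variables as $(x_1,\dots,x_{2L})=(p_1,u_1,\dots,p_L,u_L)$. The only nonzero commutators are $[x_n,x_{n+1}]=i$. At $K=1$, the matrices $\re\langle x_nx_{n'}\rangle$ and $\frac12[x_n,x_{n'}]$ are scalar Toeplitz matrices with symbols $|\sin k|$ and $\sin k$. Writing $\mathcal D_n$ for the $n\times n$ Toeplitz determinant, we have
\be
P_L(z)\equiv\prod_j(z^2-t_j^2)=\frac{\mathcal D_{2L}\big[z|\sin k|-\sin k\big]}{\mathcal D_{2L}\big[|\sin k|\big]} .
\ee
For $z\notin[-1,1]$, the symbol in the numerator is the constant $\frac12\sqrt{z^2-1}$ times two Fisher--Hartwig singularities, at $k=0$ and $k=\pi$. Both have root exponent $\frac12$. Their jump exponents are $\pm\beta$, where
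\[
\beta=\frac1{2\pi i}\ln\frac{z+1}{z-1},\qquad|\re\beta|<\frac12 .
\]
For such a symbol, the Fisher--Hartwig theorem of Ehrhardt, in the form of \cite[Theorem 1.1 and Remark 1.4]{DIK}, states that
\[
\mathcal D_n=\Big(\tfrac12\sqrt{z^2-1}\Big)^{n}\,n^{\frac12-2\beta^2}\,2^{-\frac12-2\beta^2}\,\big[G(\tfrac32+\beta)G(\tfrac32-\beta)\big]^2(1+o(1)),
\]
uniformly on compact sets of $z$. Here $G$ is the Barnes function. Dividing by the case $\beta=0$, with constant $\frac12$, gives
\be\label{PL}
P_L(z)=(z^2-1)^L(4L)^{-2\beta^2}\left[\frac{G(\frac32+\beta)G(\frac32-\beta)}{G(\frac32)^2}\right]^2(1+o(1)).
\ee
By Cauchy's formula this may be differentiated in $z$.

\emph{The sums.} We use the contour method of Jin and Korepin \cite{JK}. The function $f_q$ is even, is analytic near $[-1,1]$, and vanishes at $\pm1$. For a fixed contour around $[-1,1]$,
\be
\sum_jf_q(t_j)=\oint\frac{dz}{4\pi i}\,f_q(z)\,\partial_z\ln\frac{P_L(z)}{(z^2-1)^L}
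=\frac{2\ln L}{\pi^2}\int_0^1\frac{f_q(t)\,dt}{1-t^2}+\mathrm{const}+o(1).
\ee
In the last step we inserted \eqref{PL} and then collapsed the contour in the coefficient of $\ln L$. With $t=\tanh(x/2)$ this gives $\gamma=-\pi^{-2}\int_0^\infty f_q\,dx$. Now $f_1=0$, and
\[
\int_0^\infty\partial_qf_q\,dx=\frac12\int_0^\infty\frac{dx}{\sqrt{q^2+\sinh^2x}}=\frac12\mathbf K\big(\sqrt{1-q^2}\big).
\]
This proves \eqref{FL}.

For the susceptibility, $\chi_L=\frac i8P_L'(i)/P_L(i)$. At $z=i$ we have $\beta=-\frac14$ and $\partial_z\beta=1/2\pi i$. The identity $(\ln G)'(1+x)=\frac12\ln2\pi-\frac12-x+x(\ln\Gamma)'(1+x)$ gives
\[
(\ln G)'(\tfrac54)-(\ln G)'(\tfrac74)=\tfrac12(1+\gamma_E+3\ln2-\pi).
\]
Inserting these values in the logarithmic derivative of \eqref{PL} proves \eqref{chiL}.

We can now compare with the continuum. For a canonically normalized boson, the operator conjugate to $\ln K$ is $O=-\frac12(\partial\phi)^2$. With $\langle\phi\phi\rangle=-\frac1{2\pi}\ln|x|$, Wick's theorem gives $C=1/4\pi^2$. Result 3 then gives the coefficient $N_1=1/16\pi$ for the logarithm, in exact agreement with \eqref{chiL}.

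At a finite change of coupling, the logarithm becomes the power $L^{-\gamma}$. The exponent starts as $\ln^2(K_1/K_2)/32\pi$ and increases to $\frac18$ as $K_1/K_2\to\infty$.

\section{Corrected properties of the RFS and experimental implications}\label{prop}

On the infinite line, Result 3 gives for an interval of length $|A|$
\be\label{line}
\chi_A=\frac{\pi C}4\left[\frac{|A|}{2\epsilon}+\ln\frac{2|A|}\epsilon+1-2\pi\right]+o(1).
\ee
The three identities proposed in \cite{GS} must therefore be replaced by the following ones, which hold up to terms vanishing with $\epsilon$.

(i) For two adjacent intervals,
\be
\chi_{A_1\cup A_2}-\chi_{A_1}-\chi_{A_2}=\frac{\pi C}4\left[\ln\frac{\epsilon\,(|A_1|+|A_2|)}{2|A_1||A_2|}+2\pi-1\right].
\ee
The duality predicted a positive constant. The actual value depends on the lengths and tends to $-\infty$ as the cutoff is removed.

(ii) For $n$ consecutive intervals with union $A$,
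\be
\chi_A-\sum_{i=1}^n\chi_{A_i}=\frac{\pi C}4\left[\ln\frac{(\epsilon/2)^{n-1}|A|}{\prod_i|A_i|}+(n-1)(2\pi-1)\right].
\ee

(iii) For overlapping intervals $A_1=[x_1,x_3]$ and $A_2=[x_2,x_4]$, with $x_1<x_2<x_3<x_4$,
\be\label{cr}
\chi_{A_1\cup A_2}+\chi_{A_1\cap A_2}-\chi_{A_1}-\chi_{A_2}=\frac{\pi C}4\ln\frac{(x_4-x_1)(x_3-x_2)}{(x_3-x_1)(x_4-x_2)}<0 .
\ee
The duality predicted zero. The right side is finite, conformally invariant, and the same for all regulators \eqref{general}.

The Gauss--Bonnet identities do hold for $Q_A$. By \eqref{d1}, $Q_A-\sum_iQ_{A_i}=(n-1)\pi^2C/4$ in case (ii), and the combination in (iii) vanishes for $Q$. The constant is set by the Zamolodchikov metric.

Equation \eqref{cr} is the most suitable for a measurement, since all cutoff dependence cancels. It determines $C$ from the RFS of four intervals. For a Luttinger liquid whose parameter $K$ depends on a control parameter $\lambda$, its prefactor is $(\partial_\lambda\ln K)^2/16\pi$. For long blocks of the harmonic chain this follows from \eqref{chiL}. For interacting systems, such as the XXZ chain or a one-dimensional Bose gas, it is a prediction that assumes the usual universality of the continuum limit.

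\section{Conclusions}\label{concl}

We have obtained the vacuum RFS of a ball under a marginal deformation as a single explicit integral, valid in every dimension and at every value of the cutoff. Its two parts carry the universal terms of the enclosed volume and of the RT area, with relative weight $\kappa_d$. This decides the RFS/HC duality for vacuum balls: it gives the correct logarithm in even spatial dimension and is false in odd spatial dimension. The quantity whose universal term matches holographic complexity in all dimensions is $Q_A=\frac12(\chi_\tot+\chi_A-\chi_{A^c})$.

In one spatial dimension we also determined all divergent terms for any number of intervals. The harmonic chain reproduces the logarithm and extends it to a power law at finite changes of the coupling.

Our continuum results are restricted to the vacuum and to second order in the deformation, and for $d\ge2$ to round regions. Open problems include the finite term for several intervals, other shapes in higher dimensions, and the analogue of the exponent $\gamma(q)$ in a holographic CFT.

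\begin{thebibliography}{99}
\bibitem{RT} S. Ryu and T. Takayanagi, ``Holographic derivation of entanglement entropy from AdS/CFT'', Phys. Rev. Lett. {\bf 96} (2006) 181602 [hep-th/0603001].

\bibitem{susskind} L. Susskind, ``Entanglement is not enough'', arXiv:1411.0690.

\bibitem{MNSTW} M. Miyaji, T. Numasawa, N. Shiba, T. Takayanagi and K. Watanabe, ``Distance between quantum states and gauge-gravity duality'', Phys. Rev. Lett. {\bf 115} (2015) 261602 [arXiv:1507.07555].

\bibitem{Alish} M. Alishahiha, ``Holographic complexity'', Phys. Rev. D {\bf 92} (2015) 126009 [arXiv:1509.06614].

\bibitem{GS} W.-C. Gan and F.-W. Shu, ``Holographic complexity: A tool to probe the property of reduced fidelity susceptibility'', arXiv:1702.07471.

\bibitem{nakajima} T. Nakajima, ``Holographic subregion complexity and fidelity susceptibility in noncommutative Yang--Mills theory'', arXiv:2602.14448.

\bibitem{Abt} R. Abt et al., ``Topological complexity in AdS$_3$/CFT$_2$'', arXiv:1710.01327.

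\bibitem{BT} D. Bak and A. Trivella, ``Quantum information metric on $\mathbb R\times S^{d-1}$'', arXiv:1707.05366.

\bibitem{MS} M. Moosa and I. Shehzad, ``Is volume the holographic dual of fidelity susceptibility?'', arXiv:1809.10169.

\bibitem{BES} S. Banerjee, J. Erdmenger and D. Sarkar, ``Connecting Fisher information to bulk entanglement in holography'', arXiv:1701.02319.

\bibitem{STU} Y. Suzuki, T. Takayanagi and K. Umemoto, ``Entanglement wedges from information metric in conformal field theories'', arXiv:1908.09939.

\bibitem{GHKK} M. Gerbershagen, J. Hernandez, M. Khramtsov and M. Knysh, ``Holographic dual of Bures metric and subregion complexity'', arXiv:2412.08707.

\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. {\bf 9} (1976) 273; P. M. Alberti, Lett. Math. Phys. {\bf 7} (1983) 25.

\bibitem{FM} M. B. Fr\"ob and A. Much, ``Local quantum metrology: Precision limits for observers in QFT'', arXiv:2611.17948.

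\bibitem{HL} P. D. Hislop and R. Longo, Commun. Math. Phys. {\bf 84} (1982) 71; R. Brunetti, D. Guido and R. Longo, ``Modular structure and duality in conformal quantum field theory'', Commun. Math. Phys. {\bf 156} (1993) 201.

\bibitem{CHM} H. Casini, M. Huerta and R. C. Myers, ``Towards a derivation of holographic entanglement entropy'', JHEP {\bf 05} (2011) 036 [arXiv:1102.0440].

\bibitem{local} M. Miyaji, T. Numasawa, N. Shiba, T. Takayanagi and K. Watanabe, arXiv:1506.01353; Y. Nakayama and H. Ooguri, ``Bulk locality and boundary creating operators'', arXiv:1507.04130.

\bibitem{BDL} D. Buchholz, C. D'Antoni and R. Longo, ``Nuclearity and thermal states in conformal field theory'', Commun. Math. Phys. {\bf 270} (2007) 267.

\bibitem{LL} M.-F. Yang, ``Ground-state fidelity in one-dimensional gapless model'', arXiv:0707.4574; J. O. Fj{\ae}restad, ``Ground-state fidelity of Luttinger liquids: A wave functional approach'', arXiv:0712.3439.

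\bibitem{Scutaru} J. Twamley, J. Phys. A {\bf 29} (1996) 3723; H. Scutaru, J. Phys. A {\bf 31} (1998) 3659.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, ``On the asymptotics of a Toeplitz determinant with singularities'', arXiv:1206.1292.

\bibitem{JK} B.-Q. Jin and V. E. Korepin, ``Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture'', J. Stat. Phys. {\bf 116} (2004) 79.
\end{thebibliography}
\end{document}
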